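\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathsf{h}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Degenerate Fermi gases on general Fermi surfaces]{Hydrodynamics of degenerate Fermi gases on general Fermi surfaces: plasma waves, Umklapp processes and Ohm's law}
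\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the electrons of a crystal through the Boltzmann--Fermi--Dirac equation on the Brillouin zone, in three dimensions or higher, and determine their macroscopic dynamics at low temperatures. The Fermi surface may have any topology and any number of sheets. Only cylinders over plane curves are excluded.

We first classify the collision invariants of such a surface. For a connected surface, this leads to a dichotomy. If some component of the crystal momentum survives the Umklapp processes, then fluctuations propagate as anisotropic plasma waves. If none survives, then we derive the laws of Ohm and Fourier, with a resistivity proportional to $T^2$ and a thermal conductivity proportional to $T^{-1}$. We prove that every half-filled band with a connected Fermi surface falls into the second case.

Both limits hold for the global weak solutions of the nonlinear kinetic equation. They require a bound on the initial relative entropy and explicit nondegeneracy assumptions on the collisions.
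\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Near absolute zero, the electrons of a metal fill the states whose energy lies below the Fermi level. At a small temperature $T$, only the electrons within a distance of order $T$ from that level can be excited. Transport therefore takes place on a hypersurface of momentum space, the Fermi surface.

Anwasia and Ars\'enio \cite{AA25} made this picture rigorous for free electrons, whose Fermi surface is a sphere. They showed that fluctuations of the Boltzmann--Fermi--Dirac equation concentrate on the sphere and propagate as plasma waves. They also stressed that the electrical properties of a real metal depend on the shape and volume of a much more complicated surface, and they left that case aside.

The sphere misses the most familiar of these properties. Collisions between free electrons conserve momentum, hence current, and so the free gas has no resistance. In a crystal, momentum is conserved only modulo the reciprocal lattice. Collisions which hand a nonzero lattice vector to the crystal are called Umklapp processes. Since the work of Peierls, of Landau and Pomeranchuk, and of Baber (see \cite{Pei55,LP36,Bab37}), they have been expected to produce a resistivity proportional to $T^2$. Whether they can take place at low temperatures is a question about the geometry of the Fermi surface.

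In this work, we find all conservation laws of a general Fermi surface, and we show how its topology and its volume restrict them. We then derive the corresponding macroscopic equations from the nonlinear kinetic equation. These are wave equations when momentum is conserved, and the laws of Ohm and Fourier, with their temperature dependence, when it is not.

\section{The Boltzmann--Fermi--Dirac equation in a crystal}

\subsection{Bands and collisions}

Fix $d\geq 3$ and a lattice $\Gamma\subset\R^d$ of covolume one. Momenta range over the Brillouin zone $\B=\R^d/\Gamma$. The band $E:\B\to\R$ is real-analytic and even, and $v=\nabla E$ is the velocity. We put the Fermi level at zero. We assume that the Fermi surface $S=\{E=0\}$ is nonempty and that $v\neq 0$ on $S$, and we write $n=v/|v|$. The connected components of $S$ are its \emph{sheets}. Throughout, we assume the following.
\begin{enumerate}[(H1)]
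\item Each sheet has a point at which at least two principal curvatures are nonzero.
\end{enumerate}
By analyticity, such points form a dense open subset of $S$. Hence the normals along any open subset of $S$ span a space of dimension at least three. By the theorem of Hartman and Nirenberg \cite{HN59}, (H1) fails only if some sheet is a cylinder over a plane curve.

Given a function $\chi$ and four momenta, we write $\chi_i=\chi(k_i)$ and
\[
\Delta\chi=\chi_1+\chi_2-\chi_3-\chi_4.
\]
The collision measure on $\B^4$ is
\[
d\M=W\,\delta(k_1+k_2-k_3-k_4)\,\delta(\Delta E)\,dk_1dk_2dk_3dk_4 .
\]
The first constraint is understood in $\B$, so Umklapp processes are included. Dirac masses always denote the measure given by the coarea formula on the set where the constraints define a submersion.

The kernel $W\geq 0$ is continuous on $\B^4$, and it is positive whenever the four velocities are pairwise nonparallel. It is invariant under $k_1\leftrightarrow k_2$, under $(k_1,k_2)\leftrightarrow(k_3,k_4)$, and under the simultaneous inversion $k_i\mapsto-k_i$. Our second standing assumption is the analog of the integrability of the cross section in \cite{Dol94,AA25}.
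\begin{enumerate}[(H1)]
\setcounter{enumi}{1}
\item The marginals of $\M$ on $\B$ have bounded densities.
\end{enumerate}
For $0\leq f\leq 1$, set
\[
G=f_1f_2(1-f_3)(1-f_4),\qquad G'=f_3f_4(1-f_1)(1-f_2).
\]
The collision operator $Q(f)$ is the density of the first marginal of $(G'-G)\M$. We study the equation
\begin{equation}\label{BFD}
\big(\St\,\partial_t+v\cdot\nabla_x+\eps F\cdot\nabla_k\big)f=\frac1{\Kn}Q(f),
\qquad (t,x,k)\in\R^+\times\T^d\times\B .
\end{equation}
Here $\St$ and $\Kn$ are the Strouhal and Knudsen numbers, and $\eps F(t,x)$ is a given smooth electric force.

\subsection{Wellposedness and the $H$-theorem}

By (H2), the operator $Q$ is Lipschitz on bounded sets of $L^\infty$, and $-Cf\leq Q(f)\leq C(1-f)$. The characteristic flow of \eqref{BFD} preserves volume. Dolbeault's fixed-point argument \cite{Dol94} therefore applies along this flow. Every measurable datum $0\leq f^\inn\leq1$ generates a unique global solution $0\leq f\leq 1$, which depends continuously on the datum in $L^\infty$.

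Given a temperature $T>0$, we write
\[
u=\frac ET,\qquad M=\frac1{1+e^u},\qquad w=\sqrt{M(1-M)}=\frac1{2\cosh(u/2)} .
\]
The relative entropy is
\[
H(f|M)=\int_{\T^d\times\B}h\,dxdk,\qquad h=f\log\frac fM+(1-f)\log\frac{1-f}{1-M}.
\]
It satisfies
\begin{equation}\label{Hthm}
H(f|M)(t)+\frac1{\St\,\Kn}\int_0^t\!\!\iint\big(\sqrt G-\sqrt{G'}\big)^2d\M dxds
\leq H(f^\inn|M)+\frac{\eps}{T\,\St}\int_0^t\!\!\iint F\cdot vf\,dkdxds .
\end{equation}
Indeed, a datum bounded away from $0$ and $1$ gives a solution with the same property on bounded time intervals. For such a solution, \eqref{Hthm} follows from the usual computation and the inequality $(G-G')\log(G/G')\geq4(\sqrt G-\sqrt{G'})^2$. General data are reached by approximation.

\subsection{Collisions on the Fermi surface}

Let $e\mapsto k(e,\omega)$ be the integral curve of $v/|v|^2$ issued from $\omega\in S$. For a small $\eta_0>0$, this gives analytic coordinates on the tube $\{|E|\leq\eta_0\}$. They commute with the inversion, and they satisfy $E(k(e,\omega))=e$ and
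\[
dk=J(e,\omega)\,de\,d\omega,\qquad J(0,\omega)=1,\qquad d\omega=\frac{dS}{|v|}.
\]
The density of states is $N=\int_Sd\omega$.

For $e=(e_1,\dots,e_4)$ small and $k_i=k(e_i,\omega_i)$, define a measure on $S^4$ by
\[
d\Ss_e=W\,J_1J_2J_3J_4\,\delta(k_1+k_2-k_3-k_4)\,d\omega_1d\omega_2d\omega_3d\omega_4 .
\]
It lives on the \emph{nondegenerate} collisions, that is, those whose four velocities are not all parallel. For $T\geq0$, we also set
\[
d\N_T=\delta(\Delta u)\,du_1du_2du_3du_4\,d\Ss_{Tu}\qquad\text{on }\{T|u_i|\leq\eta_0\}.
\]
We check in Lemma \ref{lem:regular} that, for $T>0$, the measure $\N_T$ is just $T^{-3}\M$ in the coordinates $(u_i,\omega_i)$. Thus $\Ss_0$ and $\N_0$ describe the collisions at zero temperature. The space of \emph{collision invariants} of $S$ is
\[
\I=\big\{\phi\in L^1(S):\ \Delta\phi=0\quad\Ss_0\text{-a.e.}\big\}.
\]

The next assumption is only used for Ohm's law. It says that the scattering rate on the Fermi surface is of order $T^2$, as in a Fermi liquid.
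\begin{enumerate}[(H1)]
\setcounter{enumi}{2}
\item The marginals of $\Ss_0$ on $S$ have bounded densities, and $\Ss_e(S^4)\to\Ss_0(S^4)$ as $e\to0$.
\end{enumerate}
The following criteria are proved in Section \ref{sec:kernels}. The first one is a cutoff condition which puts no further restriction on the band.

\begin{prop}\label{prop:kernels}
\begin{enumerate}[(i)]
\item If $W\leq C\prod_{i<j}|v_i\wedge v_j|$, then {\rm(H2)} and {\rm(H3)} hold.
\item For $\omega_1\in S$, consider the function $\Xi(\omega_3,\omega_4)=E(\omega_3+\omega_4-\omega_1)$ on $S\times S$. Suppose that, for all $\omega_1$ and at each critical zero of $\Xi$, the Hessian has rank at least two and the critical set has codimension at least three. Then {\rm(H3)} holds for every $W$.
\item The condition in {\rm(ii)} holds if $S$ is the projection of a closed convex surface with positive curvature, whatever its size.
\end{enumerate}
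\end{prop}

\subsection{Low-temperature hydrodynamic regimes}

We use the scaling of \cite{AA25}, namely
\[
T=\eps^\tau,\qquad \Kn=\eps^\kappa,\qquad f_\eps=M+\eps g_\eps,\qquad 0<\tau<1,\qquad\kappa>2\tau .
\]
The only assumption on the size of the data is
\begin{equation}\label{init}
H(f^\inn_\eps|M)\leq C^\inn\eps^{2-\tau}.
\end{equation}
The relative amplitude of the fluctuations and the mean free path on the Fermi surface are
\[
a=\frac\eps T\qquad\text{and}\qquad \ell=\frac{\Kn}{T^2}.
\]
Both tend to zero with $\eps$.

We say that $g_\eps$ has the \emph{profile} $p(t,x,u,\omega)$ if
\[
\int g_\eps\,\varphi\Big(t,x,\frac{E(k)}T,k\Big)dtdxdk\longrightarrow\int p\,w^2\varphi(t,x,u,\omega)\,dtdxdud\omega
\]
for every continuous $\varphi$ which vanishes for large $t$ and satisfies $|\varphi|\leq C(1+|u|)$. Profiles of initial data are defined in the same way. Under \eqref{init}, a subsequence of $g_\eps^\inn$ always has a profile $p^\inn\in L^2(w^2dxdud\omega)$, as shown in Proposition \ref{prop:compact}. Recalling that $\int w^2du=1$ and $\int u^2w^2du=\pi^2/3$, we put
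\[
\rho^\inn=\frac1N\int p^\inn w^2dud\omega,\qquad\theta^\inn=\frac3{\pi^2N}\int u\,p^\inn w^2dud\omega .
\]

Finally, for any $\chi\in C^1(\B)$, equation \eqref{BFD} gives the balance law
\begin{equation}\label{balance}
\St\,\partial_t\!\int g_\eps\chi\,dk+\Div_x\!\int vg_\eps\chi\,dk
=F\cdot\!\int\Big(\frac{w^2}Tv\chi+\eps g_\eps\nabla_k\chi\Big)dk+\frac1{4\eps\Kn}\int(G'-G)\Delta\chi\,d\M .
\end{equation}
The last term vanishes for $\chi=1$ and for $\chi=u$.

\section{Historical context and the $T^2$ law}

The derivation of fluid equations from weak solutions by entropy methods goes back to Bardos, Golse and Levermore \cite{BGL93}; see also \cite{GL02}. For free fermions at a fixed temperature, hydrodynamic limits of smooth solutions were obtained in \cite{JXZ22,JZ24}. Sampaio \cite{Sam26} recently proved the acoustic and Stokes--Fourier limits for weak solutions. The low-temperature limit was introduced in \cite{AA25}, and it relies on the classification of the collision invariants of the sphere in \cite{AA24}. We borrow from \cite{AA25} the dilated energy variable, the use of square roots, and the treatment of conservation defects by the entropy dissipation.

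For periodic dispersion relations, the mathematical results that we know of concern fixed temperatures. Golse and Poupaud \cite{GP92} derived a drift-diffusion equation from scattering by the lattice. Energy-transport models were derived formally in \cite{BDG96}, and under a priori bounds on the solution in \cite{BDG00}. For the phonon Boltzmann equation, Spohn \cite{Spo06} classified the collision invariants on the whole zone, and Bricmont and Kupiainen \cite{BK08} proved diffusive relaxation near equilibrium. The homogeneous Hubbard--Boltzmann equation is studied in \cite{LMS15}. In none of these works are the collisions confined to one energy surface.

The functional equation $\Delta\phi=0$ on a hypersurface of Euclidean space has been studied in harmonic analysis. Charalambides \cite{Cha13} showed, under geometric conditions which exclude cylinders, that its solutions are affine. Part (i) of Theorem \ref{thm:invariants} is closely related to his result, and we give a short independent proof. On the Brillouin zone, one must also decide which locally affine functions are conserved globally, and one needs a quantitative form of this rigidity which is uniform in $T$.

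In the physics literature, the low-temperature reduction of the collision integral is due to Abrikosov and Khalatnikov \cite{AK59}. Variational formulas for transport coefficients are classical \cite{Zim60}, and the role of the shape of the Fermi surface is reviewed in \cite{PYM12}. These arguments are formal and start from the linearized equation. To our knowledge, no low-temperature hydrodynamic limit has been proved for a nonspherical Fermi surface, and the $T^2$ law has not been derived from the nonlinear kinetic equation.

Like those of \cite{AA25}, our limiting equations are linear. We do not treat self-consistent fields, or fluctuations so large that they change the temperature at leading order.

\section{Main results}

Hypotheses (H1) and (H2) are in force from now on.

\subsection{Conservation laws of a Fermi surface}

When $S$ is connected, let $\widetilde S$ be a connected component of its preimage in $\R^d$. The set of \emph{Umklapp vectors} is
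\[
\Lambda=\Gamma\cap\big\{k_1+k_2-k_3-k_4:\ k_i\in\widetilde S,\ \text{the four normals are not all parallel}\big\}.
\]
We write $\Pp=\Lambda^\perp\subset\R^d$. Every period $\gamma\in\Gamma$ of $\widetilde S$ belongs to $\Lambda$, as one sees by taking $k_3=k_1-\gamma$ and $k_4=k_2$. Hence $b\cdot k$ is a well-defined function on $S$ for each $b\in\Pp$.

\begin{thm}\label{thm:invariants}
\begin{enumerate}[(i)]
\item If $p\in L^1_{\mathrm{loc}}(\R\times S)$ satisfies $\Delta p=0$ almost everywhere for $\N_0$, then $p=\phi(\omega)+\theta u$ with $\phi\in\I$ and $\theta\in\R$. Each $\phi\in\I$ is smooth, and there is one vector $b\in\R^d$ such that $d\phi=b\cdot dk$ on all sheets. In particular, $\dim\I$ is at most $d$ plus the number of sheets.
\item If $S$ is connected, then $\I=\{c+b\cdot k:\ c\in\R,\ b\in\Pp\}$.
\item If $S$ is connected and $\Pp\neq\{0\}$, then one of the sets $\{E<0\}$ and $\{E>0\}$ has volume strictly less than $\frac12$. When $\widetilde S$ is compact, it is the set enclosed by $S$. Let $V$ be this volume, counted negatively if the set is $\{E>0\}$. Then
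\begin{equation}\label{volume}
\int_S(b\cdot k)\,v\,d\omega=Vb\qquad\text{for all }b\in\Pp .
\end{equation}
\end{enumerate}
\end{thm}

The proof occupies Section \ref{sec:geometry}. The theorem shows that a connected Fermi surface conserves no momentum, so that $\I=\R$, in each of the following cases:
\begin{itemize}
\item the band is half filled;
\item $\widetilde S$ is compact and encloses a volume at least $\frac12$, as in the alkali metals;
\item $\widetilde S$ has $d$ independent periods, as in the noble metals.
\end{itemize}
On the other hand, $\Pp=\R^d$ if the diameter of $\widetilde S$ is less than half the length of the shortest nonzero vector of $\Gamma$.

\begin{rem}
Hypothesis (H1) cannot be dropped. Let $S$ be a cylinder over a small, strictly convex and symmetric plane curve. The planar projection of a collision then consists of two equal unordered pairs, or of two antipodal pairs. Every odd function on the curve is therefore a collision invariant.
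\end{rem}

\subsection{Plasma waves}

A degenerate Umklapp process is invisible to $\Ss_0$, but it may open a channel at nearby energies. In the next theorem, we assume that the Fermi level does not sit exactly at such a threshold.
\begin{enumerate}[(H1)]
\setcounter{enumi}{3}
\item Each $\phi\in\I$ satisfies $\Delta\phi=0$ on all quadruples of $S$ with $k_1+k_2=k_3+k_4$ in $\B$, degenerate or not.
\end{enumerate}
Let $\Pi$ be the orthogonal projection of $L^2(S,d\omega)$ onto $\I$.

\begin{thm}\label{thm:waves}
Assume {\rm(H4)}, and let
\[
\St=1,\qquad 0<2\tau<\kappa<2-\tau .
\]
Let $f_\eps$ be the solutions of \eqref{BFD} with data $0\leq f^\inn_\eps\leq1$ which satisfy \eqref{init}, and suppose that $g_\eps^\inn$ has the profile $p^\inn$. Then $g_\eps$ has the profile
\[
p=\phi(t,x,\omega)+\theta^\inn(x)\,u,
\]
where $\phi\in L^\infty_{\mathrm{loc}}(dt;L^2(\T^d;\I))$ is the unique solution of
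\begin{equation}\label{wave}
\partial_t\phi+\Pi\big(v\cdot(\nabla_x\phi-F)\big)=0,\qquad\phi|_{t=0}=\Pi\int_\R p^\inn w^2du .
\end{equation}
\end{thm}

For a connected surface with $\Pp\neq\{0\}$, this system can be written out. Let $P$ be the orthogonal projection onto $\Pp$. Let $\bar k$ be the function $Pk$ on $S$, minus its mean, and set $\mathsf A=\int_S\bar k\otimes\bar k\,d\omega$. The function $\bar k(\omega)+\bar k(-\omega)$ is constant and has mean zero, so $\bar k$ is odd. Writing $\phi=\rho+U\cdot\bar k$ with $U\in\Pp$, and using \eqref{volume}, we find that \eqref{wave} becomes
\[
N\,\partial_t\rho+V\Div_xU=0,\qquad \mathsf A\,\partial_tU+V\,P(\nabla_x\rho-F)=0 .
\]
Plane waves with wave vector $\xi$ thus have the squared frequency
\[
\frac{V^2}N\,P\xi\cdot\mathsf A^{-1}P\xi .
\]
It is determined by the volume enclosed by $S$, by its second moments and by its Umklapp vectors. When $E=(|k|^2-R^2)/2$ near a small sphere, this formula gives the speed $R/\sqrt d$ found in \cite{AA25}.

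\begin{proof}[Proof of Theorem \ref{thm:waves}]
By Propositions \ref{prop:compact} and \ref{prop:relax}, a subsequence of $g_\eps$ has a profile $p=\phi+\theta u$, with $\phi(t,x,\cdot)\in\I$.

Let $\psi\in\I$. Lemma \ref{lem:defect} provides a smooth extension $\chi$ of $\psi$ to $\B$ for which the collision term of \eqref{balance} tends to zero in $L^1_{\mathrm{loc}}(dtdx)$. We pass to the limit in the weak form of \eqref{balance}, including its initial term. Since $\int uw^2du=0$, we obtain
\[
\partial_t\int_S\phi\psi\,d\omega+\Div_x\int_Sv\phi\psi\,d\omega=F\cdot\int_Sv\psi\,d\omega,
\]
with the initial value in \eqref{wave}. This is \eqref{wave}.

Next, we take $\chi=u$. By parity, the right-hand side of \eqref{balance} is then $aF\cdot\int vg_\eps dk$, which tends to zero. The limiting flux is $\frac{\pi^2}3\theta\int_Sv\,d\omega=0$. Hence $\theta=\theta^\inn$.

The system \eqref{wave} is symmetric hyperbolic with constant coefficients. Its solution is unique, as one sees on each Fourier mode, and so the whole family converges.
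\end{proof}

\subsection{The laws of Ohm and Fourier}

When $\I=\R$, nothing moves on the time scale of Theorem \ref{thm:waves}. We then look at times which are longer by a factor $\ell^{-1}$. Set $m=w_1w_2w_3w_4$ and
\[
B(p,\chi)=\frac14\int m\,\Delta p\,\Delta\chi\,d\N_0 .
\]
Let $\mathcal H$ be the space of functions in $L^2((1+u^2)w^2dud\omega)$ which are odd in $\omega$. Define two symmetric tensors by
\begin{equation}\label{coefficients}
\begin{aligned}
\xi\cdot\sigma\xi&=\sup_{\chi\in\mathcal H}\Big\{2\int(v\cdot\xi)\,\chi\,w^2dud\omega-B(\chi,\chi)\Big\},\\
\xi\cdot\lambda\xi&=\sup_{\chi\in\mathcal H}\Big\{2\int u\,(v\cdot\xi)\,\chi\,w^2dud\omega-B(\chi,\chi)\Big\}.
\end{aligned}
\end{equation}
They depend only on the values of $v$ and $W$ on the Fermi surface. The scaled electric current and heat current are
\[
j_\eps=\frac1{\St}\int vg_\eps\,dk\qquad\text{and}\qquad j^Q_\eps=\frac1{\St}\int uvg_\eps\,dk .
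\]

\begin{thm}\label{thm:ohm}
Assume {\rm(H3)} and $\I=\R$. Then $\sigma$ and $\lambda$ are finite. They are positive definite if the normals of $S$ span $\R^d$, which is always the case when $d=3$. Let
\[
\St=\ell,\qquad0<\tau<\tfrac12,\qquad2\tau<\kappa<1+\tau .
\]
Let $f_\eps$ be the solutions of \eqref{BFD} with data $0\leq f^\inn_\eps\leq1$ which satisfy \eqref{init}, and suppose that $g_\eps^\inn$ has the profile $p^\inn$. Then $g_\eps$ has the profile $\rho(t,x)+\theta(t,x)u$, and
\begin{equation}\label{ohm}
j_\eps\longrightarrow\sigma(F-\nabla_x\rho),\qquad j^Q_\eps\longrightarrow-\lambda\nabla_x\theta
\end{equation}
in the sense of distributions. The functions $\rho,\theta\in L^\infty_{\mathrm{loc}}(dt;L^2(\T^d))$ are the unique solutions of
\begin{equation}\label{heat}
N\,\partial_t\rho=\Div_x\big(\sigma(\nabla_x\rho-F)\big),\qquad\frac{\pi^2}3N\,\partial_t\theta=\Div_x(\lambda\nabla_x\theta),
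\end{equation}
with initial values $\rho^\inn$ and $\theta^\inn$.
\end{thm}

Let us return to the original units. The force is $\eps F$, while the chemical potential and the temperature are perturbed by $\eps\rho$ and $\eps\theta$. The electric current is $\eps\ell j_\eps$ and the heat current is $T\eps\ell j_\eps^Q$. Therefore, \eqref{ohm} says that
\[
\text{resistivity}\ \sim\ \frac{T^2}{\Kn}\,\sigma^{-1},\qquad\text{thermal conductivity}\ \sim\ \frac{\Kn}T\,\lambda .
\]
These are the laws predicted for a clean Fermi liquid. There is no thermoelectric coupling at this order.

\begin{rem}
The cubic Hubbard model gives an example of both behaviors. Take $\Gamma=\mathbb Z^3$, $W=1$ and
\[
E=3-\mu-c_1-c_2-c_3,\qquad c_i=\cos2\pi k^{(i)},\qquad0<\mu<2 .
\]
The cube of the $\ell^3$ norm of the Fourier coefficients of $e^{itE}$ is integrable in $t$ (see \cite{LS11,LMS15}). Writing $\delta(\Delta E)$ as a Fourier integral then gives (H2). The Gauss curvature of $S$ has the sign of $\sum_i(1-c_i^2)\prod_{j\neq i}c_j$, which is positive in this range (see \cite{ES07}). So (H1) and (H3) hold.

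If $\mu<1$, then all components of $k$ are less than $\frac14$ in modulus on $\widetilde S$. Theorem \ref{thm:waves} applies with $\Pp=\R^3$.

If $1<\mu<2$, then $\widetilde S$ contains two points $k_1,k_2=(\frac14,\pm y,0)$ with nonparallel normals. The collision $(k_1,k_2,-k_1,-k_2)$ has the Umklapp vector $(1,0,0)$. By symmetry, $\Pp=\{0\}$, and Theorem \ref{thm:ohm} applies.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:ohm}]
By Lemma \ref{lem:L2}, the form $B$ is bounded and coercive on $\mathcal H$. Thus the suprema in \eqref{coefficients} are finite, and they vanish only if $v\cdot\xi\equiv0$ on $S$.

Proposition \ref{prop:current} gives the uniform bounds needed in Propositions \ref{prop:compact} and \ref{prop:relax}. A subsequence of $g_\eps$ therefore has a profile $\rho+\theta u$. Proposition \ref{prop:constitutive} then gives \eqref{ohm}, against test functions which need not vanish at $t=0$.

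Taking $\chi=1$ and $\chi=u$ in \eqref{balance}, we find
\[
\partial_t\int g_\eps dk+\Div_xj_\eps=0,\qquad\partial_t\int ug_\eps dk+\Div_xj^Q_\eps=aF\cdot j_\eps .
\]
Since $j_\eps$ is bounded in $L^1_{\mathrm{loc}}$ and $a\to0$, these equations converge to \eqref{heat}, with the stated initial values. Uniqueness for \eqref{heat} is seen on each Fourier mode, and so the whole family converges.
\end{proof}

\section{Geometry of collisions}\label{sec:geometry}

\subsection{Regular collisions}

We call a collision \emph{regular} if its four normals are pairwise nonparallel. We denote by $\Reg$ the open set of all quadruples of $S^4$ with pairwise nonparallel normals. For small $e$, the nondegenerate collisions with energies $e$ form an analytic manifold $\mathcal C_e$ of dimension $3d-4$. We take $\eta_0$ so small that all level sets in the tube satisfy (H1).

If $n_i$ and $n_j$ are not parallel, then $n_i^\perp+n_j^\perp=\R^d$. This has two consequences, which we use repeatedly. First, any small displacement of the two other legs of a collision can be compensated by moving $k_i$ and $k_j$. Second, when the two other legs are fixed, $k_i$ can still move along a manifold with tangent space $n_i^\perp\cap n_j^\perp$.

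\begin{lem}\label{lem:regular}
\begin{enumerate}[(i)]
\item For $T>0$, the restriction of $T^{-3}\M$ to the tube equals $\N_T$.
\item Almost every point of $\mathcal C_e$ is regular.
\item Each $\omega_1\in S$ is the first leg of a regular collision on $S$.
\item Let $\zeta\in C_c(\Reg)$ and $i\neq j$. For small $e$, the marginal of $\zeta\Ss_e$ in $(\omega_i,\omega_j)$ has a density which is continuous in $(e,\omega_i,\omega_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On nondegenerate collisions, this is the coarea formula together with the identity $\delta(\Delta e)de=T^3\delta(\Delta u)du$. For a fixed $k_1$, the points of the tube whose velocity is parallel to $v_1$ form an analytic set of dimension at most $d-1$. The degenerate collisions in the tube therefore form a set of dimension at most $d+2(d-1)$. This is less than $3d-1$, so they are $\M$-negligible.

(ii) By analyticity, it suffices to show that $n_i$ and $n_j$ cannot be parallel on an open subset $O$ of $\mathcal C_e$. Suppose that they are. After shrinking $O$, some third normal $n_l$ is nowhere parallel to them. Move $k_j$ and $k_l$, keeping the other two legs fixed. Then $n_j$ stays constant, so the shape operator at $k_j$ vanishes on the hyperplane $n_j^\perp\cap n_l^\perp$ of the tangent space. Its rank is thus at most one. But $k_j$ sweeps out an open set, because its displacements can be compensated by $k_i$ and $k_l$. This contradicts (H1).

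(iii) Choose $\omega_2$ with two nonzero curvatures and with $n_2$ not parallel to $n_1$. Start from the collision $(\omega_1,\omega_2,\omega_1,\omega_2)$. Move the last two legs slightly, in a direction of $n_1^\perp\cap n_2^\perp$ which is not in the kernel of the shape operator at $\omega_2$. Now all pairs of normals are nonparallel, except possibly $n_1$ and $n_3$. Since $n_2$ and $n_4$ are not parallel, $\omega_3$ can be moved freely while $\omega_1$ stays fixed. This separates $n_3$ from $n_1$.

(iv) For fixed $(\omega_i,\omega_j)$, the momentum constraint on the two other legs is a submersion on the support of $\zeta$. Its fiber integrals depend continuously on the parameters.
\end{proof}

\subsection{Collision invariants}

\begin{proof}[Proof of Theorem \ref{thm:invariants}, (i) and (ii)]
Let $\mathcal O$ be the set of pairs $(\omega,\omega_*)$ with nonparallel normals. The map
\[
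(u,\omega,u_*,\omega_*)\mapsto z=(u+u_*,\omega+\omega_*)
\]
is a submersion on $\R^2\times\mathcal O$. Complete $z$ into local coordinates $(z,s)$. The collisions between two pairs of this chart are parametrized by $(z,s,s')$. By Lemma \ref{lem:regular} (ii) and the positivity of $W$, the measure $\N_0$ has the same null sets there as $dzdsds'$. Hence $p(u,\omega)+p(u_*,\omega_*)$ is locally a function of $z$. It is therefore annihilated, as a distribution, by every smooth vector field tangent to the fibers.

The field $\partial_u-\partial_{u_*}$ gives $\partial_up(u,\omega)=\partial_up(u_*,\omega_*)$ on $\R^2\times\mathcal O$. The two sides depend on different variables, so they are locally constant. Any two points of $S$ have a common partner in $\mathcal O$, so $\partial_up$ is a single constant $\theta$. Thus $p=\phi(\omega)+\theta u$, with $\phi\in\I$.

Next, let $\xi(\omega,\omega_*)$ be a smooth local field with values in $n^\perp\cap n_*^\perp$. Then $(\xi,-\xi)$ is tangent to the fibers, and so
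\begin{equation}\label{compatible}
\xi\cdot\nabla_S\phi(\omega)=\xi\cdot\nabla_S\phi(\omega_*)
\end{equation}
as distributions. Integrate this against a smooth bump $\beta(\omega_*)$. The right-hand side becomes a smooth function of $\omega$. Hence $\bar\xi\cdot\nabla_S\phi$ is smooth, where $\bar\xi(\omega)=\int\xi\beta\,d\omega_*$.

Given $\omega$, we can choose two points $\omega_*$ whose normals, together with $n(\omega)$, are linearly independent. The two corresponding spaces $n^\perp\cap n_*^\perp$ then span $n^\perp$. With sufficiently concentrated bumps, the fields $\bar\xi$ span the tangent spaces near $\omega$. This proves that $\phi$ is smooth.

Now consider the affine lines
\[
D_\omega=\nabla_S\phi(\omega)+\R\,n(\omega)\subset\R^d .
\]
By \eqref{compatible}, the difference $\nabla_S\phi(\omega)-\nabla_S\phi(\omega_*)$ lies in the plane spanned by $n$ and $n_*$. In other words, any two nonparallel lines of this family meet.

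Choose three of them with independent directions. They meet pairwise and are not coplanar, so they pass through a common point $b$. Any other line $D_\omega$ which is parallel to none of them meets all three. It must contain $b$, since otherwise all three would lie in the plane spanned by $D_\omega$ and $b$. By density, $b\in D_\omega$ for every $\omega$. This means that $d\phi=b\cdot dk$, and proves (i).

If $S$ is connected, then $\phi=c+b\cdot k$ on $\widetilde S$. By continuity, $\Delta\phi=0$ on all of $\mathcal C_0$, which says exactly that $b$ is orthogonal to $\Lambda$. The converse is clear. This proves (ii).
\end{proof}

\subsection{Umklapp processes and the enclosed volume}

\begin{proof}[Proof of Theorem \ref{thm:invariants}, (iii)]
Since $\Lambda\subset\Gamma$, the space $\Pp$ is spanned by vectors $b\neq0$ for which the lattice $\Gamma_0=\Gamma\cap b^\perp$ has rank $d-1$. Fix such a vector, and let $X=\R^d/\Gamma_0\simeq\T^{d-1}\times\R$. The periods of $\widetilde S$ lie in $\Gamma_0$. Hence the image $\widehat S$ of $\widetilde S$ in $X$ is compact and projects diffeomorphically onto $S$.

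Every loop of $X$ can be pushed to infinity, so $\widehat S$ separates $X$ into two components. It does not separate the two ends of $X$. Indeed, the flux of $b$ through $\widehat S$ would then be nonzero, whereas $\int_Sn\,dS=0$. Thus $\widehat S$ bounds a bounded connected open set $\Omega$, whose exterior is connected.

We use the following observation. If $\Omega'$ is a translate of $\Omega$ or of $-\Omega$, and if $\Omega'$ meets $\Omega$, then their boundaries meet. Otherwise, the boundaries being connected, the closure of one set would lie inside the other, and this is impossible for sets of equal volume.

The translates of $\widehat S$ by $\Gamma/\Gamma_0$ are disjoint. By the observation, so are those of $\Omega$. Therefore $\Omega$ projects bijectively onto $\{E<0\}$ or onto $\{E>0\}$. When $\widetilde S$ is compact, the same reasoning in $\R^d$ shows that $\Omega$ is the image of the region enclosed by $\widetilde S$.

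Consider the open connected set $\Sigma=\Omega+\Omega$. We claim that
\begin{equation}\label{sumset}
2|\Omega|<|\Sigma|\leq1 .
\end{equation}
If $z\in\Sigma$, then $z-\Omega$ meets $\Omega$, and so $z=k_1+k_2$ for some $k_1,k_2\in\widehat S$. By Sard's theorem, the normals $n_1$ and $n_2$ are nonparallel for almost every $z$. If $|\Sigma|>1$, then two distinct such points $z,z'$ have the same projection in $\B$. They give a nondegenerate collision whose Umklapp vector $\gamma$ satisfies $b\cdot\gamma\neq0$. This contradicts $b\in\Pp$, and proves the upper bound.

For the lower bound, let $k_-$ and $k_+$ be points of $\widehat S$ at which $b\cdot k$ is minimal and maximal. The sets $\Omega+k_-$ and $\Omega+k_+$ are contained in $\Sigma$, and they lie on opposite sides of the hyperplane $Z=\{b\cdot k=b\cdot(k_-+k_+)\}$. Since $\Sigma$ is open and connected, it meets $Z$ in a nonempty relatively open set. The closures of the two translates meet $Z$ in a nowhere dense set, because $S$ has no flat piece. So $\Sigma$ contains a ball which is disjoint from both translates. This proves \eqref{sumset}.

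Hence $|\Omega|<\frac12$. In particular, the side of $S$ onto which $\Omega$ projects does not depend on $b$. Finally, $v\,d\omega=n\,dS$, and the divergence theorem in $\Omega$ gives \eqref{volume} for this $b$. The general case follows by linearity.
\end{proof}

\subsection{Admissible kernels}\label{sec:kernels}

\begin{proof}[Proof of Proposition \ref{prop:kernels}]
By Lemma \ref{lem:regular} (ii), the measure $\Ss_e$ disintegrates over $\omega_1$ into the measures
\[
d\Ss_{e,\omega_1}=WJ_1J_3J_4\,\delta(\Xi)\,d\omega_3d\omega_4,\qquad\Xi=E(k_3+k_4-k_1)-e_2 .
\]
Away from the critical points of $\Xi$, they depend continuously on $(e,\omega_1)$. Thus (H3) follows once we show that
\begin{equation}\label{uniform}
\sup_{\omega_1\in S,\ |e|\leq r}\Ss_{e,\omega_1}\big(\{|d\Xi|\leq r\}\big)\longrightarrow0\qquad\text{as }r\to0 .
\end{equation}

(i) Let $Y$ be a smooth function on a closed Riemannian manifold. The divergence theorem on $\{Y>0\}$ gives
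\begin{equation}\label{level}
\int|\nabla Y|^2\delta(Y)\leq\int|\Div\nabla Y|
\end{equation}
when zero is a regular value. In general, \eqref{level} follows by approximation from regular values.

On $\{\Xi=0\}$, the norm $|d\Xi|$ is comparable to $|v_2\wedge v_3|+|v_2\wedge v_4|$, which also controls $|v_3\wedge v_4|$. Hence $W\leq C|d\Xi|^3$, and \eqref{level} bounds the supremum in \eqref{uniform} by $Cr$.

For (H2), fix $k_1$ and regard $Y=\Delta E$ as a function of $(k_3,k_4)\in\B^2$. Its gradient is $(v_2-v_3,v_2-v_4)$. So $W\leq C|\nabla Y|^2$, and \eqref{level} applies again.

(ii) By compactness, it suffices to work near one critical zero of $\Xi$, for $e=0$ and some value of $\omega_1$. The Morse lemma with parameters gives coordinates $(y,z)\in\R^2\times\R^{2d-4}$ in which
\[
\Xi=\pm y_1^2\pm y_2^2+R(z;e,\omega_1).
\]
At the base value of the parameters, $R$ is analytic in $z$. It does not vanish identically, since $\{y=0\}$ would otherwise be a critical set of codimension two. Some directional derivative of $R$, of finite order, is thus nonzero at the base point. By the one-dimensional sublevel set estimate, $|\{z:|R|\leq s\}|\leq Cs^\beta$ for some $\beta>0$, uniformly in nearby parameters.

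The set $\{|d\Xi|\leq r\}$ is contained in $\{|y|\leq Cr\}$, and
\[
\int_{|y|\leq Cr}\delta(\pm y_1^2\pm y_2^2+R)\,dy\leq C\log\Big(1+\frac{r^2}{|R|}\Big).
\]
The integral of the right-hand side in $z$ tends to zero with $r$, uniformly in the parameters. This is \eqref{uniform}.

(iii) Since $E$ is even, the convex surface is centrally symmetric. At a critical zero of $\Xi$, the normals at $\omega_2=\omega_3+\omega_4-\omega_1$, at $\omega_3$ and at $\omega_4$ are parallel. Near these points, $S$ is thus the graph of $s_iA(y)+O(|y|^3)$ over a common tangent plane, with one definite quadratic form $A$ and signs $s_i=\pm1$. The Hessian of $\Xi$ is a nonzero multiple of
\[
s_3A(y_3)+s_4A(y_4)-s_2A(y_3+y_4).
\]
This is the tensor product of $A$ with a $2\times2$ matrix of determinant $s_3s_4-s_2s_3-s_2s_4$, which is an odd integer. The Hessian is therefore nondegenerate.
\end{proof}

\section{Uniform bounds and weak compactness}

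We drop the index $\eps$ when no confusion can arise. Write $f=\sin^2\vartheta$ and $M=\sin^2\vartheta_M$, with angles in $[0,\frac\pi2]$. The renormalized fluctuation and collision integrand are
\[
\Phi=\frac2a(\vartheta-\vartheta_M)\qquad\text{and}\qquad q=\frac{2\big(\sqrt G-\sqrt{G'}\big)}{a\sqrt{\ell\,\St}} .
\]
Note that $|\Phi|\leq\pi/a$. For fixed $(t,x)$, we set
\[
\h=\frac1{a^2T}\int h\,dk,\qquad\|\Phi\|^2=\frac1T\int\Phi^2dk,\qquad\|q\|^2=\frac1{T^3}\int q^2d\M .
\]
In this notation, \eqref{Hthm} and \eqref{init} become
\begin{equation}\label{entropy}
\int\h(t)\,dx+\frac14\int_0^t\!\!\int\|q\|^2dxds\leq C^\inn+\int_0^t\!\!\int F\cdot j_\eps\,dxds .
\end{equation}

When $\Delta u=0$, the values of $G$ and $G'$ at $f=M$ are both equal to $m=w_1w_2w_3w_4$. The linearized collision integrand is
\[
L\Phi=\sqrt m\,\Delta\Big(\frac\Phi w\Big).
\]

\begin{lem}\label{lem:pointwise}
For almost every $(t,x)$, one has $\|\Phi\|^2\leq C\h$ and
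\begin{equation}\label{linear}
\int(1+|u|)\Big|g-\frac{w\Phi}T\Big|dk\leq Ca|\log\eps|\,(1+\h).
\end{equation}
Moreover, $\M$-almost everywhere,
\begin{equation}\label{taylor}
\big|L\Phi-\sqrt{\ell\,\St}\,q\big|\leq Ca\sum_i\Phi_i^2,\qquad\big|\sqrt G-\sqrt m\big|+\big|\sqrt{G'}-\sqrt m\big|\leq Ca\sum_i|\Phi_i| .
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from
\[
h\geq\big(\sqrt f-\sqrt M\big)^2+\big(\sqrt{1-f}-\sqrt{1-M}\big)^2=4\sin^2\frac{a\Phi}4 .
\]

As in \cite{AA25}, we use Young's inequality $y(f-M)\leq h+\log(1+M(e^y-1))-My$. The function of $y$ added to $h$ vanishes to second order at $y=0$, and its second derivative is at most $w^2e^{|y|}$. Taking $y=\pm u/2$ and using $w^2\leq e^{-|u|}$, we get
\begin{equation}\label{young}
|u|\,|f-M|\leq2h+2e^{-|u|/2}.
\end{equation}

Taylor's formula gives $|f-M-aw\Phi|\leq a^2\Phi^2/4$. After division by $\eps=aT$, this proves \eqref{linear} for the region $|u|\leq8|\log\eps|$. In the remaining region, we bound $g$ by \eqref{young}, and $w\Phi$ by $\pi e^{-|u|/2}/a$. The total contribution is at most $C(a\h+\eps)$.

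Finally,
\[
\sqrt G=\sin\vartheta_1\sin\vartheta_2\cos\vartheta_3\cos\vartheta_4,\qquad\sqrt{G'}=\cos\vartheta_1\cos\vartheta_2\sin\vartheta_3\sin\vartheta_4 .
\]
These functions of the four angles have bounded derivatives of all orders. Since $\cot\vartheta_M+\tan\vartheta_M=1/w$, the partial derivatives of $\sqrt G-\sqrt{G'}$ at equilibrium are $\pm\sqrt m/w_i$, with the signs of $\Delta$. Taylor's formula then gives \eqref{taylor}.
\end{proof}

From now on, a function on $\B$ is also regarded as a function of $(u,\omega)\in\R\times S$, equal to zero for $T|u|>\eta_0$.

\begin{prop}\label{prop:compact}
Suppose that, for every $t_0>0$,
\begin{equation}\label{bounds}
\sup_{t\leq t_0}\int\h\,dx+\int_0^{t_0}\!\!\int\|q\|^2dxdt\leq C(t_0)
\end{equation}
uniformly in $\eps$. Then, along a subsequence, $\Phi_\eps$ converges weakly* in $L^\infty_{\mathrm{loc}}(dt;L^2(dxdud\omega))$ to a limit $wp$, and $g_\eps$ has the profile $p$. The analogous statement holds for initial data satisfying \eqref{init}. If $\St=1$, then \eqref{bounds} always holds.
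\end{prop}

\begin{proof}
The weak* compactness follows from $\|\Phi\|^2\leq C\h$. By \eqref{linear}, we may replace $g_\eps$ by $w\Phi_\eps/T$ in the definition of a profile. The complement of the tube contributes an exponentially small amount. In the tube, $dk/T=J\,dud\omega$, and $wJ\varphi(t,x,u,k(Tu,\omega))$ converges strongly in $L^2$ to $w\varphi(t,x,u,\omega)$. This identifies the profile.

If $\St=1$, then \eqref{linear} and the bound $T^{-1}\int w^2dk\leq C$ give $|j_\eps|\leq C(1+\h)$. Gr\"onwall's lemma, applied to \eqref{entropy}, yields \eqref{bounds}.
\end{proof}

\section{Relaxation estimates and thermodynamic equilibria}

\subsection{Relaxation toward thermodynamic equilibrium}

Let $\Theta\in C_c(\R^4\times\Reg)$. By Lemma \ref{lem:regular} (iv), the marginals of $\Theta\N_T$ in $(u_i,\omega_i)$ have continuous densities, with a fixed compact support, which converge uniformly as $T\to0$. Consequently,
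\begin{equation}\label{passage}
\int\Theta\,L\Psi_T\,d\N_T\longrightarrow\int\Theta\,L\Psi\,d\N_0\qquad\text{whenever }\Psi_T\rightharpoonup\Psi\text{ weakly in }L^1_{\mathrm{loc}}(\R\times S).
\end{equation}

\begin{prop}\label{prop:relax}
Under the hypotheses of Proposition \ref{prop:compact}, with $\St\leq1$, the profile has the form $p=\phi(t,x,\omega)+\theta(t,x)u$, where $\phi(t,x,\cdot)\in\I$.
\end{prop}

\begin{proof}
Let $\varphi(t,x)$ be a test function and let $\Theta$ be as above. By \eqref{taylor} and \eqref{bounds},
\[
\int\varphi\,\Theta\,L\Phi_\eps\,d\N_Tdtdx=O\big(\sqrt{\ell\,\St}+a\big).
\]
By \eqref{passage} and Lemma \ref{lem:regular} (ii), we deduce that $\Delta p=0$ almost everywhere for $dtdxd\N_0$. Theorem \ref{thm:invariants} concludes the proof.
\end{proof}

\subsection{Coercivity on odd functions}

In the diffusive regime, the currents are divided by $\ell$, and the preceding qualitative statement no longer suffices. We need a stability estimate which is uniform in $T$. It has to be set in $L^1$, because the quadratic error in \eqref{taylor} is merely integrable.

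\begin{lem}\label{lem:L1}
Suppose that $\I=\R$. There are constants $\eta,T_0,C>0$ and a function $\zeta\in C_c(\Reg)$, invariant under the inversion and with $0\leq\zeta\leq1$, such that the following holds. Let $0\leq T\leq T_0$ and $\bar u=\eta/T\in(0,\infty]$. Then
\begin{equation}\label{L1}
\int_{|u|\leq\bar u}(1+u^2)e^{-\frac{|u|}4}|\Psi|\,dud\omega\leq C\int_{\max|u_i|\leq\bar u}\zeta\,e^{-\frac18\sum|u_i|}\,|L\Psi|\,d\N_T
\end{equation}
for every $\Psi$ which is odd in $\omega$ and has a finite norm
\[
\|\Psi\|_*=\int_{|u|\leq\bar u}e^{-|u|/4}|\Psi|\,dud\omega .
\]
Moreover, $\eta$ is small enough for Lemma \ref{lem:regular} {\rm(iv)} to apply to $\zeta$ when all $|e_i|\leq\eta$.
\end{lem}

\begin{proof}
Choose an increasing sequence of inversion-invariant cutoffs $\zeta_n\in C_c(\Reg)$, with values in $[0,1]$, which is eventually equal to one on each compact subset of $\Reg$. By Lemma \ref{lem:regular} (iii) and (iv), we may assume that the first marginal of $\zeta_1\Ss_e$ has a density bounded below, for small $e$.

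Multiply the definition of $L\Psi$ by $\zeta_1\sqrt m/w_1$. Then integrate over the window $\max|u_i|\leq\bar u$, for the conditional measure of $\N_T$ with $(u_1,\omega_1)$ fixed. This gives
\begin{equation}\label{split}
\nu_T\Psi=K_T\Psi+R_T\Psi,\qquad\nu_T=\int\zeta_1\frac m{w_1^2},\qquad R_T\Psi=\int\zeta_1\frac{\sqrt m}{w_1}L\Psi .
\end{equation}
The operator $K_T$ collects the three terms $\mp\zeta_1m\Psi_j/(w_1w_j)$, with $j=2,3,4$.

We record three bounds, which are uniform for small $\eta$ and for $\bar u\geq4$. They all use that $\frac12e^{-|u|/2}\leq w\leq e^{-|u|/2}$. First,
\begin{equation}\label{nu}
c(1+u^2)\leq\nu_T\leq C(1+u^2).
\end{equation}
The upper bound comes from the convolution of three copies of $e^{-|u|/2}$. For the lower bound when $|u_1|\geq1$, note that $m/w_1^2\geq c$ on the triangle where $-u_2$, $u_3$ and $u_4$ all have the sign of $u_1$. This triangle lies in the window and has area $u_1^2/2$. The case $|u_1|\leq1$ is clear.

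Second, $m/(w_1w_j)$ is the product of the two remaining weights. By Lemma \ref{lem:regular} (iv), $K_T$ is therefore an integral operator, with a kernel bounded by
\begin{equation}\label{kernel}
C\big(\mathsf k(u-u')+\mathsf k(u+u')\big),\qquad\mathsf k(s)=(1+|s|)e^{-|s|/2}.
\end{equation}
As $T\to0$ and $\bar u\to\infty$, this kernel and $\nu_T$ converge locally uniformly to continuous limits.

Third, since $|u_1|\leq|u_2|+|u_3|+|u_4|$, we have
\[
e^{-|u_1|/4}\frac{\sqrt m}{w_1}\leq Ce^{-\frac18\sum|u_i|}.
\]

Denote the two integrals in \eqref{L1} by $I(\Psi)$ and $I'(\Psi)$. For any $\zeta\geq\zeta_1$, the three bounds give
\begin{equation}\label{garding}
\|R_T\Psi\|_*\leq CI'(\Psi),\qquad I(\Psi)\leq C\|\Psi\|_*+CI'(\Psi).
\end{equation}

Suppose now that the lemma fails. We can then find $\eta_n\to0$, temperatures $T_n\leq\eta_n/n$ and odd functions $\Psi_n$ such that, with $\zeta=\zeta_n$,
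\[
I(\Psi_n)=1\qquad\text{and}\qquad I'(\Psi_n)\to0 .
\]
We extend $\Psi_n$ by zero outside its window. By \eqref{garding}, $\|\Psi_n\|_*\geq c>0$ for large $n$.

By \eqref{kernel} and the convergence of the kernels, a subsequence of $K_{T_n}\Psi_n$ converges locally uniformly. By \eqref{split}, $\Psi_n$ then converges in $L^1_{\mathrm{loc}}$ to an odd function $\Psi$. The weight $1+u^2$ in $I$ prevents any loss of the norm $\|\cdot\|_*$ at infinity, so $\Psi\neq0$.

On the other hand, \eqref{passage} shows that $L\Psi=0$ on regular collisions. By Theorem \ref{thm:invariants} and the assumption $\I=\R$, we have $\Psi=w(\rho+\theta u)$ with constant $\rho$ and $\theta$. This function is even in $\omega$, which is a contradiction.
\end{proof}

At zero temperature, this estimate improves to $L^2$.

\begin{lem}\label{lem:L2}
Suppose that $\I=\R$ and take $T=0$. If $\Psi$ is odd in $\omega$ and $\|\Psi\|_*<\infty$, then
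\[
\int(1+u^2)\Psi^2dud\omega\leq C\int(L\Psi)^2d\N_0 .
\]
Under {\rm(H3)}, the reverse inequality holds as well. The form $B$ is then bounded and coercive on $\mathcal H$.
\end{lem}

\begin{proof}
Let $Y^2=\int(L\Psi)^2d\N_0$, which we may assume to be finite. By \eqref{L1} and the Cauchy--Schwarz inequality,
\[
\|\Psi\|_*\leq CY\qquad\text{and}\qquad\|\nu_0^{-1/2}R_0\Psi\|_{L^2}\leq Y .
\]
By \eqref{kernel}, we also have $|K_0\Psi|\leq Ce^{|u|/4}Y$.

For $r>0$, let $\varpi=\min(1,e^{(r-|u|)/3})$. The preceding bounds and \eqref{split} show that $(1+u^2)^{1/2}\varpi\Psi\in L^2$. Since $\varpi(u)\leq e^{|u\pm u'|/3}\varpi(u')$, Schur's test shows that $K_0$ is bounded on $L^2(\varpi^2dud\omega)$, uniformly in $r$. Treating the regions $|u|\geq A$ and $|u|<A$ separately, we obtain from \eqref{split} and \eqref{nu} that
\[
\big\|(1+u^2)^{1/2}\varpi\Psi\big\|_{L^2}\leq CY+\frac CA\|\varpi\Psi\|_{L^2}+C_AY .
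\]
We choose $A$ large, absorb the middle term, and let $r\to\infty$.

For the reverse inequality, note that $(L\Psi)^2\leq4\sum_im\Psi_i^2/w_i^2$. Then use (H3) and the computation behind the upper bound in \eqref{nu}. Finally, $4B(\chi,\chi)=\int(L(w\chi))^2d\N_0$.
\end{proof}

\subsection{Constitutive laws}

In this subsection, the hypotheses of Theorem \ref{thm:ohm} are in force. The conditions on $\tau$ and $\kappa$ imply that
\begin{equation}\label{small}
\frac{a|\log\eps|}\ell\to0\qquad\text{and}\qquad\frac aT\to0 .
\end{equation}
We introduce the rescaled odd part of the fluctuation,
\[
\Psi_\eps(u,\omega)=\frac{\Phi_\eps(u,\omega)-\Phi_\eps(u,-\omega)}{2\ell}\quad\text{for }|u|\leq\bar u,
\]
extended by zero. Write $q^{\mathrm o}$ for the odd part of $q$ under the simultaneous inversion of the four momenta, which preserves $\M$. Since $\St=\ell$, \eqref{taylor} gives, within the window,
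\begin{equation}\label{odd}
|L\Psi_\eps-q^{\mathrm o}|\leq C\frac a\ell\sum_i\big(\Phi(k_i)^2+\Phi(-k_i)^2\big).
\end{equation}

\begin{prop}\label{prop:current}
The bound \eqref{bounds} holds, and $j_\eps$ and $j^Q_\eps$ are bounded in $L^1_{\mathrm{loc}}(dtdx)$. Moreover,
\begin{equation}\label{currents}
\big(j_\eps,j_\eps^Q\big)=\int(1,u)\,v\,w\,\Psi_\eps\,J\,dud\omega+o(1)(1+\h).
\end{equation}
\end{prop}

\begin{proof}
Formula \eqref{currents} follows from \eqref{linear}, \eqref{small} and the oddness of $v$. The region $|u|>\bar u$ contributes an exponentially small amount.

The measure $\zeta e^{-\frac18\sum|u_i|}\N_T$, restricted to the window, has bounded mass and bounded marginals. Hence \eqref{L1} and \eqref{odd} give, for almost every $(t,x)$,
\begin{equation}\label{Psibound}
\int(1+u^2)e^{-|u|/4}|\Psi_\eps|\,dud\omega\leq C\|q\|+C\frac a\ell\,\h .
\end{equation}
It follows that $|j_\eps|+|j_\eps^Q|\leq C(\|q\|+1+\h)$. We insert this bound in \eqref{entropy}, absorb $\|q\|$ into the dissipation, and apply Gr\"onwall's lemma.
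\end{proof}

This proof does not use (H3). Thus, whenever $\I=\R$, the current is at most of the size predicted by the $T^2$ law. Hypothesis (H3) serves only to identify its limit.

\begin{prop}\label{prop:constitutive}
Suppose that $g_\eps$ has the profile $\rho+\theta u$. Then \eqref{ohm} holds against every test function $\varphi\in C_c^\infty([0,\infty)\times\T^d)$.
\end{prop}

\begin{proof}
We denote by $\langle\,\cdot\,\rangle$ the integral against $\varphi\,dtdx$. Derivatives in $x$ inside brackets are understood in the sense of distributions.

\emph{Step 1: compactness.} Apply \eqref{split} to $\langle\Psi_\eps\rangle$. By \eqref{Psibound}, the term $K_T\langle\Psi_\eps\rangle$ is locally bounded. By \eqref{odd} and \eqref{bounds}, the term $R_T\langle\Psi_\eps\rangle$ is the sum of a family which is bounded in $L^2_{\mathrm{loc}}$ and of a family which tends to zero in $L^1_{\mathrm{loc}}$. Tightness at infinity follows from \eqref{Psibound}. Along a subsequence, $\langle\Psi_\eps\rangle$ therefore converges weakly in $L^1(e^{-|u|/4}dud\omega)$ to an odd function $\Psi$.

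By \eqref{passage} and \eqref{odd}, for every $\Theta\in C_c(\R^4\times\Reg)$,
\begin{equation}\label{qlimit}
\int\Theta\,\langle q^{\mathrm o}\rangle\,d\N_T\longrightarrow\int\Theta\,L\Psi\,d\N_0 .
\end{equation}
The left-hand side is at most $C\|\Theta\|_{L^2(\N_T)}$ in modulus. Since $\Reg$ has full $\Ss_0$-measure, it follows that $L\Psi\in L^2(\N_0)$. By Lemma \ref{lem:L2}, the function $\psi=\Psi/w$ belongs to $\mathcal H$.

\emph{Step 2: the equation for $\psi$.} Let $\chi\in C_c^1(\R\times S)$ be odd in $\omega$, and regard it as a function on $\B$. We use it in \eqref{balance}. The time derivative and the initial term carry a factor $\ell$. The term containing $\eps\nabla_k\chi$ is $O(a)$, because $|\nabla_k\chi|\leq C/T$. Since $G'-G=-\frac12a\ell q(\sqrt G+\sqrt{G'})$, we are left with
\begin{equation}\label{tested}
\int\chi\,v\cdot\langle\nabla_x\rho+u\nabla_x\theta-F\rangle\,w^2dud\omega
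=-\lim_{\eps\to0}\frac1{4T^3}\Big\langle\int q\,\frac{\sqrt G+\sqrt{G'}}2\,\Delta\chi\,d\M\Big\rangle .
\end{equation}
By \eqref{taylor} and (H2),
\[
\frac1{T^3}\int\Big(\big(\sqrt G-\sqrt m\big)^2+\big(\sqrt{G'}-\sqrt m\big)^2\Big)d\M\leq C\frac{a^2}{T^2}\,\h .
\]
In view of \eqref{small}, we may thus replace $\frac12(\sqrt G+\sqrt{G'})$ by $\sqrt m$ in \eqref{tested}. By parity, we may then replace $q$ by $q^{\mathrm o}$.

Collisions with a leg outside a fixed thin tube contribute an exponentially small amount to $T^{-3}\int m\,d\M$. Hence (H3) and dominated convergence give
\[
T^{-3}\int m\,d\M\longrightarrow\int m\,d\N_0 .
\]
If $\Theta\in C_c(\R^4\times\Reg)$ and $0\leq\Theta\leq1$, then
\[
T^{-3}\int(1-\Theta)m\,d\M\longrightarrow\int(1-\Theta)m\,d\N_0,
\]
and this limit can be made arbitrarily small. By the Cauchy--Schwarz inequality, the factor $\Theta$ can be inserted in \eqref{tested} at an arbitrarily small cost. We then apply \eqref{qlimit} with the test function $\Theta\sqrt m\,\Delta\chi$, and let $\Theta$ increase to one. This gives
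\[
B(\psi,\chi)=\int\chi\,v\cdot\langle F-\nabla_x\rho-u\nabla_x\theta\rangle\,w^2dud\omega .
\]
By density, this identity holds for all $\chi\in\mathcal H$.

\emph{Step 3: the currents.} By the Lax--Milgram theorem, $\psi$ is uniquely determined, so no subsequence was needed in Step 1. For $\xi\in\R^d$, let $\chi_\xi$ and $\chi^Q_\xi$ be the maximizers in \eqref{coefficients}. They depend linearly on $\xi$, and
\[
\psi=\chi_{\langle F-\nabla_x\rho\rangle}-\chi^Q_{\langle\nabla_x\theta\rangle},\qquad
\int v\,\chi_\xi\,w^2dud\omega=\sigma\xi,\qquad\int uv\,\chi^Q_\xi\,w^2dud\omega=\lambda\xi .
\]
The form $B$ is invariant under $u\mapsto-u$. Hence $\chi_\xi$ is even in $u$ and $\chi_\xi^Q$ is odd in $u$, and the two cross terms vanish. Finally, \eqref{currents} yields
\[
\langle j_\eps\rangle\to\int v\,\psi\,w^2dud\omega=\sigma\langle F-\nabla_x\rho\rangle,\qquad
\langle j^Q_\eps\rangle\to\int uv\,\psi\,w^2dud\omega=-\lambda\langle\nabla_x\theta\rangle . \qedhere
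\]
\end{proof}

\section{Removal of conservation defects}

A collision invariant of $S$ need not be conserved by the kinetic equation, since Umklapp processes may occur away from the Fermi level. It remains to show that these processes are negligible in Theorem \ref{thm:waves}. This is the only place where we use (H4) and the condition $\kappa+\tau<2$.

\begin{lem}\label{lem:defect}
Under the hypotheses of Theorem \ref{thm:waves}, each $\psi\in\I$ has a smooth extension $\chi$ to $\B$, independent of $\eps$, such that
\[
\frac1{\eps\Kn}\int(G'-G)\Delta\chi\,d\M=O\big(\eps^{1-\frac{\kappa+\tau}2}\big)\qquad\text{in }L^1_{\mathrm{loc}}(dtdx).
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm:invariants}, $\psi$ is locally the restriction to $S$ of an affine function with a fixed gradient $b$. It therefore extends to the tube as a function with gradient $b$. Let $\chi$ be a smooth function on $\B$ which agrees with this extension near $S$.

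Near $S^4$, the function $\Delta\chi$ is locally constant on the set $\{k_1+k_2=k_3+k_4\}$. By (H4) and compactness, there is $\eta>0$ such that $\Delta\chi=0$ on this set whenever all $|E_i|\leq3\eta$. Let $Z$ be the set of the remaining collisions.

The four numbers $E_1,E_2,-E_3,-E_4$ add up to zero. On $Z$, one of them is thus at least $\eta$, and another is at most $-\eta$. It follows that each of $G$ and $G'$ contains a factor $f_i$ with $E_i\geq\eta$, or a factor $1-f_i$ with $E_i\leq-\eta$. By (H2), \eqref{young} and \eqref{bounds},
\[
\iint_Z(G+G')\,d\M dx\leq C\iint_{|E|\geq\eta}|f-M|\,dkdx+Ce^{-\eta/T}\leq CT\,H(f|M)+Ce^{-\frac\eta{2T}}\leq C\eps^2,
\]
locally uniformly in time. On the other hand, \eqref{bounds} gives
\[
\int_0^{t_0}\!\!\iint\big(\sqrt G-\sqrt{G'}\big)^2d\M dxdt\leq Ca^2\ell T^3=C\,\frac{\eps^2\Kn}T .
\]
By the Cauchy--Schwarz inequality, the defect is at most $C\eps/\sqrt{T\,\Kn}$ in $L^1([0,t_0]\times\T^d)$. This completes the proof.
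\end{proof}

\end{document}
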